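\documentclass[aps,prd,11pt,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\ha}{\mathcal{H}}
\newcommand{\sq}{\sqrt{q}}

\begin{document}

\title{Local physics from global clocks in full general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A global clock in canonical gravity comes with a physical Hamiltonian that usually bears little resemblance to the one used in a laboratory. We show that the dust, scalar field, York, Hubble and volume clocks all reproduce Minkowski dynamics in full general relativity, without symmetry and with backreaction included. The error is controlled by the Newtonian potential of the laboratory and its size in cosmological units, and its density may exceed the cosmological density by an arbitrarily large factor. For the York Hamiltonian, and for homogeneous cosmology, the bounds have explicit constants. We also show that the evolving couplings previously associated with global time amount to a change of units.
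\end{abstract}

\maketitle

\section{Introduction}

A laboratory measures time with an instrument that stands outside the experiment. A closed universe has no outside, so its time must be read from one of its own variables, such as its volume, its expansion rate or a matter field. Choosing such a global time is the usual working answer to the problem of time \cite{Isham,Kuchar}. It replaces the Hamiltonian constraint by a physical Hamiltonian, which is typically time dependent and nonpolynomial, and may be nonlocal. This Hamiltonian must still account for experiments that are described very well by Minkowski time.

Gauge invariance and the local flatness of spacetime do not by themselves ensure that it does. The laboratory is part of the system that defines the clock, and ordinary matter is about $10^{30}$ times denser than the cosmological matter that drives the clock. We will see an example in which a weakly gravitating laboratory makes a good cosmological clock run backwards.

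Hassan, Husain and Qureshi \cite{HHQ} studied this question for gravity coupled to dust and a scalar field. For volume time they expanded the homogeneous Hamiltonian under the assumption $\rho_M<\rho_\Lambda$ and found numerical agreement with Minkowski evolution. For dust time they obtained agreement on a fixed background and, following \cite{Ali}, at linear order about flat space. They found no correspondence for scalar field, Hubble or York time, and concluded that only special clocks lead to local physics. They also argued that volume time makes coupling constants evolve \cite{HHQ,HHQ18}.

In this paper we establish the correspondence for all five kinds of clock, in the nonlinear theory and without symmetry. Our main result concerns a self-gravitating laboratory with Newtonian potential of order $\ep$ and size $L$ in cosmological units. Over any fixed number of light crossing times, evolution in each clock agrees with Minkowski evolution up to $O(\ep+L)$, however large the density contrast $\ep/L^2$. We also prove that the exact York Hamiltonian differs from the usual matter Hamiltonian by a term of the size of the gravitational binding energy, with a universal constant. In cosmology we give an explicit error bound that needs no condition on $\rho_M/\rho_\Lambda$, and show that the dimensionless couplings do not evolve.

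The closest earlier treatment of York time is due to Koslowski \cite{Koslowski}. He obtained the matter Hamiltonian and its lapse as the first term of a formal weak field expansion, and argued for an isolated subsystem Hamiltonian using a universe tiled by identical copies of the subsystem. Our leading term is of his form; the remainder bound and the control of the evolution are what we add. Smolin \cite{Smolin} gave an expansion for a scalar clock, and Ma{\l}kiewicz \cite{Malkiewicz} argued that changing a classical clock only changes the unit of laboratory time. The small body scaling we use is that of Stuart \cite{Stuart} and Yang \cite{Yang}, who proved geodesic motion of self-gravitating solitons. Their theorems reach much longer times than ours, but require $\ep/L^2$ to be small and do not concern global clocks.

Sec.~\ref{sec-gr} sets up the model. Sec.~\ref{sec-cosmo} treats cosmology and the coupling constants. Sec.~\ref{sec-full} treats the full theory, and Sec.~\ref{sec-disc} contains a summary and the limits of the results.

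\section{Scalar fields and dust in canonical gravity}\label{sec-gr}

We use the model of \cite{HHQ}, with dust $T$ \cite{BK,HP} and a laboratory field $\phi$, and add a massless field $\chi$ to serve as the scalar clock. (If $\phi$ itself were the clock, there would be no evolution of $\phi$ left to compare.) Setting $\chi=P_\chi=0$ gives back the original model. In units $c=16\pi G_N=1$ the constraints are
\begin{align}
\ha={}&\frac{1}{\sq}\Big(\pi^{ab}\pi_{ab}-\frac12\pi^2\Big)+\sq\,(\Lambda-R)+P_T\sqrt{1+q^{ab}\partial_aT\partial_bT}\nonumber\\
&+\frac{P_\phi^2+P_\chi^2}{2\sq}+\frac{\sq}{2}q^{ab}(\partial_a\phi\partial_b\phi+\partial_a\chi\partial_b\chi)+\sq\,V(\phi),\label{ham}\\
C_a={}&-2D_b\pi^b{}_a+P_\phi\partial_a\phi+P_\chi\partial_a\chi+P_T\partial_aT ,
\end{align}
with $V=\frac12m^2\phi^2+\lambda\phi^4$ and $m,\lambda\ge0$. Space $\Sigma$ is closed and connected, and all fields are smooth. The mean curvature $K$ is positive for expansion, and York time is
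\be
t_Y=\frac{2\pi}{3\sq}=-\frac43K .
\ee

For a flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) universe of unit coordinate volume, the only constraint is
\be
\mathcal C=-\frac{P_a^2}{24a}+a^3\Lambda+\frac{P_\phi^2+P_\chi^2}{2a^3}+a^3V(\phi)+P_T\approx0 .
\ee
We write $p=P_\phi/a^3$, $p_\chi=P_\chi/a^3$ and $\rho_D=P_T/a^3$, and use a dot for the derivative with respect to proper time $\tau$. The Hubble rate $H$ obeys
\be\label{fried}
6H^2=\Lambda+\rho_D+\tfrac12p_\chi^2+\tfrac12p^2+V,\qquad -4\dot H=\rho_D+p_\chi^2+p^2 .
\ee

\section{Local physics in cosmology}\label{sec-cosmo}

In this section $\Lambda\ge0$, $P_T>0$, $m>0$, and the universe is expanding. A subscript $0$ marks values at $\tau=0$. Eq.~(\ref{fried}) gives $-3H^2\le\dot H\le0$, so for $\tau\geq0$
\be\label{Hbound}
H_0e^{-3H_0\tau}\le H\le H_0 .
\ee

\subsection{An arbitrary clock}

Let $t$ be any phase space function with $\{t,\mathcal C\}>0$ along the solution. Its physical Hamiltonian generates the same motion as $N\mathcal C$ with $N=1/\{t,\mathcal C\}$. With $d\tau=N\,dt$, the exact scalar equations are therefore
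\be
\dot\phi=p,\qquad \dot p=-V'(\phi)-3Hp .
\ee
We compare this solution at clock reading $t$ with the Minkowski solution that has the same initial data, at Minkowski time
\be
s=N_0(t-t_0).
\ee
Here $N_0$ is a constant that converts the units of the clock.

Define
\be
\zeta=\phi\sqrt{m^2+2\lambda\phi^2},\qquad \omega(\zeta)=\frac{d\zeta}{d\phi}=\frac{m^2+4\lambda\phi^2}{\sqrt{m^2+2\lambda\phi^2}}\ge m ,
\ee
so that $V=\zeta^2/2$. Differentiation gives
\be\label{logder}
0\le\frac{d\ln\omega}{d\ln|\zeta|}=\frac{6m^2\lambda\phi^2+8\lambda^2\phi^4}{(m^2+4\lambda\phi^2)^2}\le1 .
\ee
In polar coordinates $\mathbf z=(\zeta,p)=r(\sin\vartheta,\cos\vartheta)$, with $r_0>0$, the equations become
\be
\dot r=-3Hr\cos^2\vartheta,\qquad \dot\vartheta=\omega(r\sin\vartheta)+3H\sin\vartheta\cos\vartheta .
\ee
Hence $1-3H_0\tau\le r/r_0\le1$. The Minkowski solution $\mathbf z_M$ moves on the circle $r=r_0$ with angular speed at most $\Omega=\omega(r_0)$. It reaches the angle $\vartheta(\tau)$ at the time
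\be
\hat s(\tau)=\int_{\vartheta_0}^{\vartheta(\tau)}\frac{d\vartheta}{\omega(r_0\sin\vartheta)} .
\ee
By (\ref{logder}), the ratio $\omega(r\sin\vartheta)/\omega(r_0\sin\vartheta)$ lies between $r/r_0$ and $1$. Thus $|d\hat s/d\tau-1|\le3H_0\tau+3H_0/2m$, and
\be\label{shat}
|\hat s-\tau|\le\tfrac32H_0\tau\,(\tau+1/m).
\ee

The clock enters only through $s-\tau=\int_0^\tau(N_0/N-1)\,d\tau$. Suppose that
\be\label{rate}
e^{-\gamma H_0\tau}\le N_0/N\le(1+\delta)\,e^{\gamma H_0\tau}
\ee
for some $\gamma,\delta\geq0$. On a compact interval every smooth clock satisfies this, with $N_0=N(0)$, $\delta=0$ and $\gamma=\sup|\dot N/N|/H_0$. For $\gamma H_0\tau\le1$, integration gives $|s-\tau|\le\gamma H_0\tau^2+2\delta\tau$. Since $\mathbf z=(r/r_0)\,\mathbf z_M(\hat s)$, we arrive at
\be\label{cosmobound}
\boxed{\;\frac{|\mathbf z(t)-\mathbf z_M(s)|}{r_0}\le3H_0\tau+\Omega\tau\Big[\Big(\gamma+\frac32\Big)H_0\tau+\frac{3H_0}{2m}+2\delta\Big].\;}
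\ee
This holds for all amplitudes and couplings, and includes the backreaction of $\phi$.

\subsection{Five clocks}

The rates of the standard clocks follow from (\ref{fried}), and the constants in (\ref{rate}) from (\ref{Hbound}), $a_0\le a\le a_0e^{H_0\tau}$ and $p^2\le r_0^2$:
\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline
clock & $t$ & $1/N$ & $\gamma$ & $\delta$\\
\hline
dust & $T$ & $1$ & $0$ & $0$\\
volume & $a^3$ & $3Ha^3$ & $3$ & $0$\\
scalar ($P_\chi>0$) & $\chi$ & $P_\chi/a^3$ & $3$ & $0$\\
York & $-4H$ & $\rho_D+p_\chi^2+p^2$ & $6$ & $\delta_*$\\
Hubble & $1/H$ & $(\rho_D+p_\chi^2+p^2)/4H^2$ & $6$ & $\delta_*$\\
\hline
\end{tabular}
\end{center}
Here $N_0$ is the initial value of $N$, with the term $p^2$ omitted in the last two rows, and $\delta_*=r_0^2/(\rho_D+p_\chi^2)_0$.

We note three points. (i) Volume time needs no condition on $\rho_M/\rho_\Lambda$, and works even for $\Lambda=0$. (ii) Its fractional advance during an experiment is about $3H_0\tau$, or $2\times10^{-7}$ in a thousand years. The value $10^{-130}$ in \cite{HHQ} results from using a proper time interval as the increment of $a^3$. (iii) The bound for the York and Hubble clocks involves the density ratio $\delta_*$, because a homogeneous field fills the universe. For a localized field this ratio will be replaced by the Newtonian potential.

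\subsection{Coupling constants}

For any clock, the field equation of $\phi$ on an FLRW solution is generated by the density $N[P_\phi^2/2a^3+a(\nabla\phi)^2/2+a^3V]$, with $N$ and $a$ evaluated on that solution. We have kept the gradient term. The canonical transformation used in \cite{HHQ} is $\widetilde\phi=(a^3/N)^{1/2}\phi$, $\widetilde P=(N/a^3)^{1/2}P_\phi$. It gives
\be
\widetilde{\ha}=\frac12\widetilde P^2+\frac12\widetilde c^{\,2}(\nabla\widetilde\phi)^2+\frac12\widetilde m^2\widetilde\phi^2+\widetilde\lambda\widetilde\phi^4+\frac12\widetilde\phi\widetilde P\,\frac{d}{dt}\ln\frac{a^3}{N},
\ee
where
\be
\widetilde c=N/a,\qquad\widetilde m=Nm,\qquad\widetilde\lambda=N^3\lambda/a^3 .
\ee
For $t=a^3$ and $6H^2\simeq\Lambda$ we have $N=\sqrt{2/3\Lambda}\,/t$, which reproduces the laws $\widetilde m\propto t^{-1}$ and $\widetilde\lambda\propto t^{-4}$ of \cite{HHQ}, coefficients included.

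In these variables the speed of light is $\widetilde c$, so the dimensionless quartic coupling is $\hbar\widetilde\lambda/\widetilde c^{\,3}$. For every clock,
\be
\widetilde\lambda/\widetilde c^{\,3}=\lambda,\qquad \widetilde m\,dt=m\,d\tau,\qquad \widetilde\lambda\widetilde\phi^2/\widetilde m^2=\lambda\phi^2/m^2 .
\ee
Ratios of masses are likewise constant. The time dependence is therefore a change in the units of time and length. This is an instance of the familiar point that only dimensionless constants can meaningfully vary \cite{Duff}; see \cite{Lee} for a similar remark about evolving lapses.

\section{The full theory}\label{sec-full}

We now drop all symmetry. The universe without the laboratory is any smooth solution with $\phi=0$ and $P_T\ge0$ that has a slice of constant York time on which
\be\label{Acond}
A\equiv\tfrac38t_Y^2-\Lambda\ge0 .
\ee
We also require that the function $W$ in (\ref{W}) not vanish identically, which is automatic if there is any dust. In flat FLRW, $A$ is the matter density. We call this solution the background and mark its fields with a bar.

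\subsection{The York Hamiltonian}\label{sec-york}

On a slice of constant $t_Y$ we use York's variables \cite{York},
\be
q_{ab}=\psi^4\bar q_{ab},\qquad\pi^{ab}=\psi^{-4}\sqrt{\bar q}\,\sigma^{ab}+\tfrac12t_Y\sq\,q^{ab},
\ee
with $\sigma^{ab}$ trace free. Norms, derivatives and integrals refer to $\bar q_{ab}$, and now $(p,p_\chi,p_T)=(P_\phi,P_\chi,P_T)/\sqrt{\bar q}$. The physical Hamiltonian is the volume, $H_p=\int\psi^6$.

We add laboratory data $(\phi,p)$ while keeping fixed the conformal metric, the transverse part of $\sigma$, and the canonical data of $T$ and $\chi$. The diffeomorphism constraint gives
\be\label{mom}
\sigma=\bar\sigma+\kappa,\qquad\kappa=\mathbb LY,\qquad2D^b\kappa_{ab}=p\,\partial_a\phi ,
\ee
where $(\mathbb LY)_{ab}=2D_{(a}Y_{b)}-\frac23\bar q_{ab}D_cY^c$. This has a solution, with $\kappa$ unique, exactly when $p\,\partial_a\phi$ is orthogonal to the conformal Killing vectors of $\bar q$. We assume this necessary condition. It is empty for generic $\bar q$, and on a flat torus it says that the total momentum vanishes.

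Dividing (\ref{ham}) by $\psi\sqrt{\bar q}$ gives the Lichnerowicz equation $-8\Delta\psi=b(\psi)+S(\psi)$, with
\begin{align}
b(\psi)&=(\tfrac12|D\chi|^2-\bar R)\psi-A\psi^5+J\psi^{-7}+e(\psi),\\
S(\psi)&=\tfrac12|D\phi|^2\psi+V\psi^5+(\tfrac12p^2+|\sigma|^2-|\bar\sigma|^2)\psi^{-7}.
\end{align}
Here $J=|\bar\sigma|^2+\frac12p_\chi^2$ and $e=p_T\psi^{-1}(1+\psi^{-4}|DT|^2)^{1/2}$. In a dense laboratory $V$ can greatly exceed $A$, and with that sign the equation may have several solutions \cite{Premoselli}. We construct the one close to the background.

With $\beta=|DT|^2/(\psi^4+|DT|^2)\in[0,1)$, the dust term satisfies
\be\label{dustder}
\psi e'=-(1+2\beta)e,\qquad\psi^2e''=(2+14\beta-4\beta^2)e\in[0,12e] .
\ee
The background constraint is $b(1)=0$. Using it to eliminate $\bar R$, and writing $\rho_D=e(1)$, we find
\be\label{W}
W\equiv-\tfrac18b'(1)=\tfrac12A+J+\tfrac14(1+\beta)\rho_D=\bar K_{ab}\bar K^{ab}+\bar R_{\mu\nu}\bar n^\mu\bar n^\nu\ge0 ,
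\ee
where $\bar n$ is the unit normal. The operator $G=(-\Delta+W)^{-1}$ therefore exists, is symmetric, and preserves positivity by the maximum principle. It satisfies
\be\label{Gid}
GW=1,\qquad \tfrac34\,G1=\bar N>0 .
\ee
The second relation is the usual equation $(-\Delta+W)\bar N=\frac34$ for the York lapse of the background.

Let $\rho_\phi=\frac12p^2+\frac12|D\phi|^2+V$, and define
\be
\rho_*=\rho_\phi+\big||\sigma|^2-|\bar\sigma|^2\big|,\qquad E_*=\int\rho_*,\qquad\eta=\tfrac18\sup G\rho_* .
\ee
At short distances $d$ the kernel of $G/8$ is $G_N/2d$, so $2\eta$ is the greatest depth of the Newtonian potential of $\rho_*$. Our only smallness assumption in this subsection is $\eta\le1/100$.

Put $\psi=1+u$ and $B(u)=b(1+u)+8Wu$. The constraint becomes
\be\label{fix}
u=\tfrac18G\,(S+B).
\ee
For $|u|\le1/50$ we have $\psi^{-9}<1.2$, so (\ref{dustder}) and (\ref{W}) give $|b''|\le1.2(20A+56J+12\rho_D)\le68W$. Hence
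\be\label{SB}
|B|\le34Wu^2,\quad|B'|\le68W|u|,\quad|S|\le1.16\rho_*,\quad|S'|\le8.3\rho_* .
\ee
Since $GW=1$, the right side of (\ref{fix}) is bounded by $1.16\eta+4.25\sup u^2$. Its Lipschitz constant in the supremum norm is at most $8.3\eta+0.17<1$. It therefore contracts the ball $\sup|u|\le1/50$ into itself, and it also preserves the ball $\sup|u|\le5\eta/4$. There is exactly one solution in the first ball, and it lies in the second. It is smooth by elliptic regularity.

To estimate the volume, multiply $8|u|\le G(|S|+|B|)$ by $W$ and integrate. Using $|B|\le42.5\eta W|u|$,
\be
8\int W|u|\le1.16E_*+42.5\eta\int W|u| .
\ee
Thus $\int W|u|\le0.154E_*$ and $\int|B|\le6.6\eta E_*$. Also $\int|S-S(1)|\le10.4\eta E_*$ by (\ref{SB}). Integrating (\ref{fix}) and its absolute value with the help of (\ref{Gid}) gives
\be
6\int u=\int\bar N(S+B),\qquad\int|u|\le0.21\,\bar N_{\max}E_* .
\ee
Finally $|\psi^6-1-6u|\le16.3u^2\le21\eta|u|$, whose integral is at most $4.5\eta\bar N_{\max}E_*$. Adding the three errors, $H_p-\bar H_p$ differs from $\int\bar NS(1)$ by at most $22\eta\bar N_{\max}E_*$.

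It remains to interpret $S(1)=\rho_\phi+2\bar\sigma\cdot\kappa+|\kappa|^2$. Let $\bar N^a$ be the minimal distortion shift \cite{SY}, for which $2\bar N\bar\sigma+\mathbb L\bar N$ is divergence free. This tensor is orthogonal to $\kappa$, so (\ref{mom}) gives $\int2\bar N\bar\sigma\cdot\kappa=\int\bar N^ap\,\partial_a\phi$. We have proved that, whenever $\eta\le1/100$,
\be\label{yorkbound}
\boxed{\;\Big|H_p-\bar H_p-\int\big(\bar N\rho_\phi+\bar N^ap\,\partial_a\phi+\bar N|\kappa|^2\big)\Big|\le22\,\eta\,\bar N_{\max}E_* .\;}
\ee

The first two terms in the integral are the standard scalar field Hamiltonian on the background. The third is the gravitomagnetic self-energy, which is quadratic in the momentum density. The number $22$ does not depend on the topology, the background, the couplings or the field configuration. The same bound holds for Hubble time $t_H=-4/t_Y$, since the Hamiltonian, lapse and shift are all multiplied by $dt_Y/dt_H$.

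The order of the remainder cannot be improved. For a flat dust universe with constant $\phi$ and $p=0$, one has exactly $H_p=\bar H_p/(1-V/A)$, $\bar N=1/A$ and $\eta=V/6A$. The left side of (\ref{yorkbound}) is then at least $6\eta\bar NE_*$.

\subsection{A small laboratory}

We fix the background, and use one of its length scales as the unit of length. Let $x$ be normal coordinates about a point $o\in\Sigma$, and let $y=x/L$. The laboratory data and potential are
\be\label{lab}
\phi=\sqrt\ep\,f_0(y),\qquad p=\frac{\sqrt\ep}{L}f_1(y),\qquad V(\phi)=\frac{\ep}{L^2}\,U(\Phi),
\ee
where $\Phi=\phi/\sqrt\ep$ and $U=\frac12(mL)^2\Phi^2+\lambda\ep L^2\Phi^4$. The profiles $f_0,f_1$ are supported in the unit ball. We fix bounds on them and their derivatives, and on the two coefficients of $U$. The laboratory then has energy of order $\ep L$ and density of order $\ep/L^2$.

We assume that $L$ and $\ep\ln(1/L)$ are sufficiently small. The symbols $\lesssim$ and $O(\cdot)$ hide constants that are independent of $\ep$ and $L$. The comparison solution $\Phi_M$ solves $\Box\Phi_M=U'(\Phi_M)$ in Minkowski space with data $(f_0,f_1)$. It is smooth for all time \cite{Jorgens}.

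From here on we rescale the metric by $L^{-2}$, so that the laboratory has unit size. The clocks keep their original values. On balls of fixed radius the background is then flat up to $O(L)$, with $\bar K_{ab}=O(L)$ and $W=O(L^2)$. Unless a norm is named, $O(\cdot)$ applies also to derivatives of any fixed order in the rescaled coordinates. We use the weight
\be
w(x)=\frac1{1+d(o,x)},\qquad L\lesssim w\le1 .
\ee

We need a standard fact about elliptic operators of second order on a closed three-manifold. Their Green kernels, taken on the complement of any zero modes, obey $|D^jG(x,x')|\lesssim d(x,x')^{-1-j}$, uniformly over compact smooth families of invertible operators \cite{Taylor}. These bounds are unchanged by the rescaling. They imply
\be\label{ints}
Gw^4\lesssim w,\qquad Gw^2\lesssim\ln(2+w/L),\qquad Gw\lesssim1/L,\qquad|DG|\,w^2\lesssim w ,
\ee
where $|DG|$ is the operator with kernel $|D_xG(x,x')|$. To see this, split $\int d(x,x')^{-j}w(x')^k$ at $d(x,x')=1/(2w(x))$. The inner part is $\lesssim w^{j+k-3}$. The outer part is $\lesssim\int_0^{C/L}(w^{-1}+r)^{-j}(1+r)^{2-k}dr$.

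Applying the kernel bound and interior estimates to (\ref{mom}) gives $\kappa=O(\ep w^2)$. Hence $\rho_*\lesssim\ep(w^4+Lw^2)$, and (\ref{ints}) gives $G\rho_*\lesssim\ep w$. In particular $\eta\lesssim\ep$, so Sec.~\ref{sec-york} provides exact initial data. By (\ref{fix}) and $G(Ww)\lesssim L\lesssim w$,
\be
\sup\frac{|u|}{w}\lesssim\ep+\eta\sup\frac{|u|}{w}.
\ee
The last term can be absorbed on the left. Interior Schauder estimates on unit balls \cite{GT} then give
\be\label{data}
\psi-1=O(\ep w).
\ee
All the initial data of gravity, dust and $\chi/L$ thus differ from those of the background by $O(\ep w)$.

These estimates also simplify (\ref{yorkbound}). In the original units $E_*\lesssim\ep L$ and $\int|\kappa|^2\lesssim\ep^2L$, while $\bar q_{ab}$, $\bar N$ and $\bar N^a$ vary by $O(L)$ across the laboratory. Therefore
\be\label{flatham}
\big|H_p-\bar H_p-\bar N(o)\,E-\bar N^a(o)\,\mathcal P_a\big|\lesssim(\ep+L)\,\ep L ,
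\ee
where $E$ and $\mathcal P_a$ are the flat space generators of time and space translations for $\phi$. Up to the stated error, the York Hamiltonian of the laboratory is a Poincar\'e generator.

\subsection{Dust and scalar field time}

We next evolve these data. Let $X=\chi/L$, let $\xi_\mu=-\partial_\mu T/L$ be the unit dust velocity, and let $\rho$ be the dust rest density in the original units. The exact field equations are
\begin{gather}
2R_{\mu\nu}=\ep\,(\partial_\mu\Phi\partial_\nu\Phi+Ug_{\mu\nu})+L^2\big[\partial_\mu X\partial_\nu X+\rho(\xi_\mu\xi_\nu+\tfrac12g_{\mu\nu})+\Lambda g_{\mu\nu}\big],\label{einstein}\\
\Box\Phi=U'(\Phi),\qquad\Box X=0,\qquad\nabla_\xi\xi=0,\qquad\nabla_\mu(\rho\xi^\mu)=0 .
\end{gather}
They depend smoothly on $\ep$ and $L$, and the density contrast $\ep/L^2$ does not appear.

We use Choquet-Bruhat's reduction for dust \cite{CB,FR}. In wave coordinates, one differentiates (\ref{einstein}) along $\xi$ and eliminates $\xi^\mu\partial_\mu\rho$ with the continuity equation. This gives a strictly hyperbolic third order equation for $g$, which gains two derivatives on its source. The source contains at most two derivatives of $(g,\Phi,X)$, one of $\xi$, and none of $\rho$. The transport equation for $\xi$ involves $\partial g$, and that for $\rho$ involves $\partial g$ and $\partial\xi$. With the scalar fields included, the system is therefore still hyperbolic in the sense of Leray. For large $k$, its energy inequality closes in the Sobolev spaces
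\be
(g,\Phi,X)\in H^{k+2},\qquad\xi\in H^{k+1},\qquad\rho\in H^k .
\ee

Such systems have finite propagation speed and are Cauchy stable \cite{FR,IR}. We use stability in the following form, obtained by applying the energy inequality and Gronwall's lemma to the difference of two solutions. Suppose a smooth reference solution exists on a neighbourhood of a compact domain of dependence. Then a sufficiently small change of data and parameters gives a solution on that domain, and the change of solution is bounded by a constant times the change of data and parameters. The constant and the smallness threshold depend only on the domain and on bounds for the reference solution, its inverse metric and finitely many derivatives.

Fix $s_1>0$ and cover $\Sigma$ by balls of a fixed radius much larger than $s_1$. On each ball take as reference the solution with $\ep=0$, which is the background together with a test field $\bar\Phi$. Stability of the scalar wave equation gives $\bar\Phi=\Phi_M+O(L)$, so the reference solutions are bounded uniformly in $L$ and in the ball (additive constants in $X$ play no role). On a ball that misses the laboratory, $\Phi=0$ and the only perturbation is the $O(\ep w)$ change of data. On a ball that meets it, $w$ is of order one and the total perturbation is $O(\ep)$.

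The local solutions are flat up to $O(\ep+L)$, so they can be written in Gaussian coordinates, $g=-ds^2+q_{ab}dy^ady^b$. They agree on overlaps by geometric uniqueness. We obtain a solution on all of $[-s_1,s_1]\times\Sigma$, with
\be\label{evol}
q-\bar q,\ \ \xi-\bar\xi,\ \ \rho-\bar\rho,\ \ \frac{\chi-\bar\chi}{L},\ \ \frac{T-\bar T}{L}\;=\;O(\ep w),\qquad\Phi-\Phi_M=O(\ep+L).
\ee
The estimate for $T$ follows by integrating the one for $\xi$. The background fields $\bar T$ and $\bar\chi$ change by $O(L)$ during the experiment, so the laboratory disturbs both matter clocks only at relative order $\ep$.

\subsection{York, Hubble and volume time}

York time needs more work. Neighbouring slices of the experiment differ in rescaled mean curvature by $O(L^2)$. The laboratory changes the mean curvature of the surfaces $s=$ constant by $O(\ep)$, which may be enormously larger. Persistence of constant mean curvature slices under perturbations that are small on the cosmological scale, as in \cite{RS}, does not cover this case.

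The essential point is that $K$ is better localized than (\ref{evol}) suggests. It obeys the Raychaudhuri equation
\be\label{ray}
\partial_sK=-K_{ab}K^{ab}-R_{ss},
\ee
and $K=\bar K$ at $s=0$. By (\ref{evol}), the first term differs from its background value by $O(\ep Lw+\ep^2w^2)$. By (\ref{einstein}), the second differs by $O(\ep L^2w)$, plus an $O(\ep)$ term supported within a bounded distance of $o$. Integrating in $s$,
\be\label{dK}
K-\bar K=O\big(\ep w^4+\ep Lw+\ep^2w^2\big).
\ee

Since $-\Delta+W$ is invertible, the implicit function theorem gives a York foliation of the background near the initial slice. Label its leaves by $t_Y=t_{Y0}+L\theta$, with $\theta$ in a fixed bounded interval, and choose $s_1>1+\max|\theta|\,\bar N_{\max}$. The leaves are graphs $s=\bar h_\theta(x)$ with
\be
\bar h_\theta=\theta\bar N+O(L),\qquad D\bar h_\theta=O(L),
\ee
and these estimates may be differentiated in $\theta$. In the perturbed spacetime we look for the leaf with the same mean curvature as a graph $s=h=\bar h_\theta+v$.

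The mean curvature of a graph has the form
\be
\mathcal K[h]=K(h(x),x)+Q[h].
\ee
Here $Q$ is a smooth function of $Dh$, $D^2h$, and of $q_{ab}$ and its first derivatives at $(h(x),x)$. It vanishes when $Dh=D^2h=0$. The linearization of the background operator $\bar{\mathcal K}$ at $\bar h_\theta$ is $-\mathcal L_\theta$, where
\be
\mathcal L_\theta v=(-\Delta_\theta+W_\theta)(\alpha v),\qquad\alpha=(1-|D\bar h_\theta|^2)^{-1/2}.
\ee
This is the lapse operator of the leaf acting on the normal displacement $\alpha v$. The tangential displacement drops out because the mean curvature of the leaf is constant. The equation $\mathcal K[h]=\bar{\mathcal K}[\bar h_\theta]$ now reads
\be\label{veq}
\mathcal L_\theta v=\mathcal R(v)\equiv(K-\bar K)(h(x),x)+(Q-\bar Q)[h]+\mathcal R_2(v),
\ee
where $\mathcal R_2$ is the quadratic Taylor remainder of $\bar{\mathcal K}$.

Let $|\cdot|_{j}$ denote the H\"older norm $C^{j,1/2}$ on the unit ball about $x$, and set
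\be
\|v\|=\sup|v|+\sup w^{-1}|Dv|_{1},\qquad\ell=\ln(1/L).
\ee
The linear estimate we need is
\be\label{lin}
|\mathcal L_\theta v|_0\le c_1(w^4+Lw)+c_2w^2\quad\Longrightarrow\quad\|v\|\lesssim c_1+\ell c_2 .
\ee
The first three bounds in (\ref{ints}) control $\sup|v|$. The fourth controls $|Dv|/w$, since $w^4+Lw\lesssim w^2$ and $D\alpha=O(L)$. The H\"older norm follows from the Schauder estimate for $\alpha v$ minus its value at the centre of the ball, using $W_\theta=O(L^2)$.

We now bound the three terms of $\mathcal R$ for small $\|v\|$. The first is given by (\ref{dK}). The function $Q-\bar Q$ is $O(\ep w)$ together with its derivatives in all arguments, and it vanishes when $Dh=D^2h=0$. The second term is therefore $\lesssim\ep w(L+\|v\|w)$. For the third, rescaling gives
\be
\bar{\mathcal K}[h]=\mathsf A^{ab}(x,Lh,Dh)\,D_aD_bh+L\,\mathsf B(x,Lh,Dh)
\ee
with uniformly smooth $\mathsf A$ and $\mathsf B$. Thus $\mathcal R_2$ is quadratic in $Lv$, $Dv$ and $D^2v$, each of which is $\lesssim\|v\|w$. These bounds, and the mean value theorem applied to the same three terms, give
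\begin{align}
|\mathcal R(v)|_0&\lesssim\ep(w^4+Lw)+(\ep+\|v\|)^2w^2,\label{R1}\\
|\mathcal R(v)-\mathcal R(v')|_0&\lesssim(\ep+\|v\|+\|v'\|)\,\|v-v'\|\,w^2 .\label{R2}
\end{align}
By (\ref{lin}), $\|\mathcal L_\theta^{-1}\mathcal R(v)\|\le C[\ep+\ell(\ep+\|v\|)^2]$. When $\ep\ell$ is small, $\mathcal L_\theta^{-1}\mathcal R$ therefore maps the ball $\|v\|\le2C\ep$ into itself, with Lipschitz constant $O(\ep\ell)<1/2$. Its fixed point is the required leaf. At $\theta=0$ the fixed point is $v=0$, the initial slice.

The fixed point is continuously differentiable in $\theta$ by the implicit function theorem, and
\be
\big(\mathcal L_\theta-\mathcal R'(v)\big)\partial_\theta v=\partial_\theta\mathcal R-(\partial_\theta\mathcal L_\theta)v .
\ee
Since $\partial_\theta\bar h_\theta=O(1)$ and $D\partial_\theta\bar h_\theta=O(L)$, the term $\partial_\theta\mathcal R$ again obeys (\ref{R1}). The operator $\mathcal L_\theta$ depends on $\theta$ through $L\theta$, so $|(\partial_\theta\mathcal L_\theta)v|_0\lesssim\ep Lw$. Using (\ref{lin}) and (\ref{R2}) once more,
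\be\label{vbound}
\|v\|+\|\partial_\theta v\|\lesssim\ep .
\ee
In particular $\partial_\theta h=\bar N+O(\ep+L)>0$ everywhere, so the leaves form a foliation. Their lapse and volume element equal those of the background up to factors $1+O(\ep)$. In a bounded neighbourhood of the laboratory we can invert $s=h_\theta(y)$ to get
\be\label{yorktime}
\bar N(o)\,\frac{t_Y-t_{Y0}}{L}=s+O(\ep+L)\quad\text{in }C^1 .
\ee

If $t_{Y0}\ne0$, Hubble time $-4/t_Y$ is a smooth monotonic function of York time. We define volume time as the total volume $\mathcal V$ of the York slice, which reduces to $a^3$ in cosmology. In the original units,
\be\label{vol}
\frac{d\mathcal V}{dt_Y}=-\frac34t_Y\int d^3x\,N\sq=\big(1+O(\ep)\big)\frac{d\bar{\mathcal V}}{dt_Y},
\ee
and the initial volumes differ by $O(\ep L)$ according to (\ref{flatham}).

\subsection{General clocks}

By (\ref{evol}), (\ref{yorktime}) and (\ref{vol}), the change in each of $T$, $\chi$, $t_Y$ and $\mathcal V$ from its value at $o$, divided by $L$, is linear in $(s,y)$ up to $O(\ep+L)$ in $C^1$. The linear function is given by the background gradient at $o$. By the chain rule the same is true of any fixed smooth function of these four quantities. Together with (\ref{evol}), this proves our main result.

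\medskip
\noindent\emph{Fix a background as described at the start of this section, and a number $R_0>0$. Let $t=F(T,\chi,t_Y,\mathcal V)$ be any smooth clock whose background gradient at $o$ is $-n_\mu/N_0$, with $N_0>0$ and $n$ a future unit timelike vector. Add laboratory data (\ref{lab}) for which (\ref{mom}) is solvable. If $L$ and $\ep\ln(1/L)$ are sufficiently small, the full Einstein-matter equations have a solution with these data, and its York foliation covers the region $|s|,|y|\le R_0$. In this region, for each $k$,}
\be\label{main}
\boxed{\;\|g-g_M\|_{C^k}+\|\Phi-\Phi_M\|_{C^k}+\Big\|\frac{N_0\,(t-t(o))}{L}-s_n\Big\|_{C^1}\le C\,(\ep+L).\;}
\ee
\emph{Here $g_M$ is the Minkowski metric, $s_n$ is the Minkowski time of the inertial frame with velocity $n$ and origin $o$, and $C$ is independent of $\ep$ and $L$.}
\medskip

It follows that the rescaled field and its normal derivative on a slice of constant $t$ agree, up to $O(\ep+L)$, with those of the Minkowski solution on the corresponding inertial hyperplane. The limiting equation is Poincar\'e invariant and has the original couplings. The clock enters only through a unit of time $N_0$ and a frame $n$.

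Some restriction on the clock is necessary. Consider the volume element $\sq$ in coordinates comoving with the dust. Like $\mathcal V$, it reduces to $a^3$ in cosmology. Take an expanding flat FLRW background, and a laboratory with $f_0=0$ and $f_1(0)\ne0$. The Gaussian coordinates are then comoving, and $\partial_s\ln\sq=K$. On the central worldline $K(0)=3HL$, while (\ref{einstein}) and (\ref{ray}) give
\be
\partial_sK\le-\tfrac12\ep\big[(\partial_s\Phi)^2-U\big]+O(L^2).
\ee
By (\ref{evol}), the bracket exceeds $f_1(0)^2/2$ on a fixed interval of $s$. If $L/\ep$ is small, $K$ therefore becomes negative at $s=O(L/\ep)$. This clock reverses within a small fraction of one light crossing time, in the very solutions for which (\ref{main}) holds.

\section{Summary and discussion}\label{sec-disc}

We compared evolution in a global time with evolution in Minkowski time, using exact solutions of the gravity-matter equations. In cosmology the comparison is the explicit bound (\ref{cosmobound}). In the full theory it is the Hamiltonian inequality (\ref{yorkbound}) and the evolution estimate (\ref{main}). These cover the scalar field, York and Hubble clocks, for which \cite{HHQ} found no correspondence. For volume and dust time they remove the expansion in $\rho_M/\rho_\Lambda$, the homogeneity assumption and the linearization. The dimensionless couplings are the same for every clock.

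The parameters that matter are the Newtonian potential and the size of the laboratory. For a system with the mass and radius of the Earth, $\ep\sim10^{-9}$ and $L\sim10^{-19}$ in Hubble units. Then $\ep\ln(1/L)$ is tiny, although the density contrast is enormous. This is also the regime $L\ll\ep$ in which the comoving volume element fails as a clock. York time survives because its slices are fixed by an elliptic equation, so they respond to the potential of the laboratory and not directly to its density.

The results have three limits. First, the constant in (\ref{main}), unlike those in (\ref{cosmobound}) and (\ref{yorkbound}), has not been computed. It depends on the background, the clock, the laboratory profiles, the rescaled couplings and $R_0$. The numbers just quoted therefore describe the small parameters and are not an error bar for a particular experiment. Second, (\ref{main}) covers a fixed number of light crossing times. Much longer comparisons must allow for accumulated gravitational effects, including caustics in the dust. Third, the analysis is classical. Different clocks can define inequivalent quantum cosmologies \cite{Gielen}, and we have not shown that a bound like (\ref{yorkbound}) survives quantization.

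\end{document}
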